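\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The length of integral factorial ratios of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $a_1,\ldots,a_K$ and $b_1,\ldots,b_L$ be natural numbers with $\sum a_i=\sum b_j$, no $a_i$ being equal to any $b_j$. They define an {\sl integral factorial ratio} if
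$$
\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}
$$
is an integer for every $n\ge 1$. The ratio has {\sl height} $D=L-K$ and {\sl length} $K+L$, and it is {\sl primitive} if its parameters have no common factor. We are concerned with the largest length $B(D)$ that is possible at height $D$.

Bober's classification \cite{Bo} gives $B(1)=9$. Multiplying a ratio of length $9$ by its own dilates produces infinitely many primitive ratios of height $2$ and length $18$. On the strength of computations, Bell and Bober \cite[Section 4]{BB} suggested that $B(2)=18$, and this is also the expectation recorded by Soundararajan \cite{S1}. We show that it is false, and we lower both of the known upper bounds at height $2$.

\begin{theorem}\label{thm1}
Consider integral factorial ratios of height $D=2$.

1. There is one with $K+L=22$, namely that with parameters
\begin{align*}
(a_i)&=(4,6,10,14,21,24,35,40,60,210),\\
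(b_j)&=(2,3,5,7,8,12,20,30,42,70,105,120).
\end{align*}

2. All of them satisfy $K+L\le 68$.

3. All but finitely many of the primitive ones satisfy $K+L\le 40$.
\end{theorem}

The best previous result is part 3 of Theorem 1.2 in \cite{S1}, which has $80$ in place of $68$ and $74$ in place of $40$. Before that, Bell and Bober had proved $B(2)<502827$, and Schmerling (see \cite{S1}) had proved $B(2)<202$. Taking products of suitable dilates, part 1 gives $B(2m)\ge 22m$ and $B(2m+1)\ge 22m+9$. Thus $B(D)>9D$ for every $D\ge 2$, and the value $B(3)=27$ tentatively raised in \cite{BB} is also ruled out.

Part 2 is a case of a bound for arbitrary height. We write $\log_2$ and $\log_3$ for the iterated logarithms, and $\gamma$ for Euler's constant.

\begin{theorem}\label{thm2}
For every $D\ge 1$ we have $B(D)\le 96\,(315D^2/1664)^{6/5}$. As $D\to\infty$,
$$
B(D)\le \frac{18e^{2\gamma}}{\pi^2}D^2\big(\log_2D+\log_3D+\log 2-\kappa+o(1)\big)^2,
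$$
where
$$
\kappa=\sum_{m=1}^{\infty}\frac{\log\big(m(m+1)\log(1+1/m)\big)}{m(m+1)}\approx 1.01 .
$$
\end{theorem}

The main term here is that of part 1 of Theorem 1.2 in \cite{S1}, and the gain is only in the constant $\log 2-\kappa\approx-0.32$. Inequality (3.6) of \cite{S1} would give $\log 2-\log\log 2\approx 1.06$ in its place.

We use the language of \cite{S1}. A {\sl list} $\fa$ is a finite multiset of non-zero integers which does not contain both $a$ and $-a$. Its length and the sum of its entries are denoted by $\ell(\fa)$ and $s(\fa)$. Lists are added by concatenating and cancelling opposite entries. With $\psi(x)=1/2-\{x\}$, put $\fa(x)=\sum_{a\in\fa}\psi(ax)$, and define the {\sl norm}
\begin{equation}\label{norm}
N(\fa)=\int_0^1\fa(x)^2\,dx=\frac1{12}\sum_{a,b\in\fa}\frac{(a,b)^2}{ab}.
\end{equation}
Values at points of discontinuity are ignored throughout. By Landau's criterion \cite{La}, a factorial ratio is integral exactly when the $1$-periodic, right continuous function
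$$
f(x)=\sum_i\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor
$$
is non-negative. Since $f(-x)=D-f(x)$, this amounts to $0\le f\le D$ on $(0,1/2)$. The list $\fa=[a_1,\ldots,a_K,-b_1,\ldots,-b_L]$ has $\fa(x)=f(x)-D/2$, so an integral ratio satisfies
\begin{equation}\label{landau}
|\fa(x)|\le D/2,\qquad N(\fa)\le D^2/4.
\end{equation}

Let $G(n)$ be the least norm of a list of length $n$. Soundararajan found $G(n)$ for $n\le 8$, and also its asymptotic size. His examples for large $n$ come from the lists $\fL(M)=[\lambda(d)d:\ d\mid M]$, where $\lambda$ is the Liouville function. We prove that suitable lists of this kind are exactly extremal. For a prime $p$ and $0<\theta<1$, put
\begin{equation}\label{hp}
h_p(m)=\sum_{i,j=1}^m\Big(-\frac1p\Big)^{|i-j|}
=\frac{p-1}{p+1}\,m+\frac{2p}{(p+1)^2}\Big(1-\Big(-\frac1p\Big)^m\Big),
\end{equation}
and let $c_p(\theta)$ be the minimum of $h_p(m)/m^{\theta}$ over $m\in\N$. Let $m_p$ be the least $m$ attaining this minimum. We shall see that $m_p=1$ and $c_p(\theta)=1$ for all $p\ge 2/(1-\theta)$.

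\begin{theorem}\label{thm3}
Let $0<\theta<1$. Every list $\fa$ satisfies
$$
N(\fa)\ge\frac{\ell(\fa)^{\theta}}{12}\prod_pc_p(\theta),
$$
and equality holds for $\fa=\fL(M)$ with $M=\prod_pp^{m_p-1}$.
\end{theorem}

Letting $\theta$ tend to $1$, this determines $G(n)$ for infinitely many $n$. For instance $G(32)=8/15$ and $G(96)=416/315$.

Section 2 contains the inequality behind Theorem \ref{thm3}, which is proved in Section 3. In Section 4 we deduce Theorem \ref{thm2}, and with it part 2 of Theorem \ref{thm1}. Part 3 needs more than the bound $N(\fa)\le 1$. In Section 5 we attach to an infinite set of solutions a function on a torus, and in Section 6 a parity argument shows that this function must vanish on a large set. The example in part 1 is checked in Section 7, which may be read independently. No machine computation is needed.

We have not determined $B(2)$. Nor do we know whether there are infinitely many primitive ratios of height $2$ and length above $18$. Since $\fL(7560)$ has length $64$ and norm $128/135$, lower bounds for $G(n)$ alone cannot take part 2 below $64$.

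Several ingredients come from earlier work. The plan of bounding norms by induction on the primes is due to Soundararajan, and our identity \eqref{blocks} extends the splitting used in Propositions 2.2 and 3.2 of \cite{S1} from two pieces to any number. The random partition in that identity is the Fortuin--Kasteleyn representation \cite{FK} on a path. Lemma \ref{lem2} is a form of the classical fact that a fractional power of an $\ell^1$ metric is a sum of cut metrics; see \cite{DL}. Sets of divisors are also used to make the sum in \eqref{norm} large, by G\'al \cite{Ga} and by Lewko and Radziwi{\l}{\l} \cite{LR}.

\section{The key inequality: random partitions into intervals}

\noindent Fix a prime $p$, an exponent $0<\theta<1$, and an integer $r\ge 0$. For each $1\le j\le r$ independently, join $j-1$ to $j$ with probability $1/p$. The connected components form a random partition $\Pi$ of $\{0,\ldots,r\}$ into intervals, in which $i$ and $j$ lie in the same block with probability $p^{-|i-j|}$. Given elements $g_0,\ldots,g_r$ of an abelian group, we write $g_I=\sum_{j\in I}g_j$.

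\begin{proposition}\label{prop1}
If $g_0,\ldots,g_r:\N\to\Z$ are finitely supported, then
$$
\E\sum_{I\in\Pi}\|g_I\|_1^{\theta}\ \ge\ c_p(\theta)\Big(\sum_{j=0}^r\|g_j\|_1\Big)^{\theta}.
$$
\end{proposition}

We begin with an analogue modulo $2$.

\begin{lemma}\label{lem1}
Let $X\subseteq\{0,\ldots,r\}$. The expected number of blocks $I\in\Pi$ with $|I\cap X|$ odd is at least $c_p(\theta)|X|^{\theta}$.
\end{lemma}

\begin{proof}
We may suppose that $X=\{x_1<\cdots<x_m\}$ with $m\ge 1$. For an interval $I$, the square of $\sum_{x_i\in I}(-1)^i$ is $1$ if $|I\cap X|$ is odd and $0$ otherwise. Hence, with $\rho_l=p^{-(x_{l+1}-x_l)}$, the expectation equals
$$
\sum_{i,j=1}^m(-1)^{i-j}p^{-|x_i-x_j|}=m+2\sum_{i<j}\ \prod_{l=i}^{j-1}(-\rho_l).
$$
The derivative of the right side with respect to $\rho_l$ is
$$
-2(1-\rho_{l-1}+\rho_{l-1}\rho_{l-2}-\cdots)(1-\rho_{l+1}+\rho_{l+1}\rho_{l+2}-\cdots),
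$$
which is not positive when all the variables lie in $[0,1]$. Since $\rho_l\le 1/p$, the expectation is at least its value when every $\rho_l=1/p$. That value is $h_p(m)\ge c_p(\theta)m^{\theta}$.
\end{proof}

\begin{lemma}\label{lem2}
Given $g_0,\ldots,g_r$ as in Proposition \ref{prop1}, there are a finite measure $\nu$ on a finite set $\Xi$, and subsets $X(\xi)\subseteq\{0,\ldots,r\}$ for $\xi\in\Xi$, such that for every interval $I$
$$
\|g_I\|_1^{\theta}=\nu\{\xi:\ |I\cap X(\xi)|\text{ is odd}\}.
$$
\end{lemma}

\begin{proof}
Put $S_j=g_0+\cdots+g_{j-1}$ for $0\le j\le r+1$. Choose an integer $R$ so that all the $S_j$ are supported in $[1,R]$ and bounded in absolute value by $R$. Let $\Omega=\{1,\ldots,R\}\times\{-R,\ldots,R\}$, and let $\sigma_j\in\mathbb F_2^{\Omega}$ be the indicator vector of $\{(a,t):t\le S_j(a)\}$. The Hamming distance from $\sigma_i$ to $\sigma_j$ is $\|S_i-S_j\|_1$. So if $v_j=\sigma_j+\sigma_{j+1}$, then $v_I$ has Hamming weight $|v_I|=\|g_I\|_1$ for every interval $I$.

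For $\tau>0$, let $P_\tau$ be the distribution of a vector $\xi\in\mathbb F_2^{\Omega}$ whose coordinates are independently $1$ with probability $(1-e^{-\tau})/2$. Then $P_\tau(\xi\cdot v=1)=(1-e^{-\tau|v|})/2$ for every $v$. On $\Xi=\mathbb F_2^{\Omega}\setminus\{0\}$ define
$$
\nu(\{\xi\})=\frac{2\theta}{\Gamma(1-\theta)}\int_0^{\infty}P_\tau(\{\xi\})\frac{d\tau}{\tau^{1+\theta}}.
$$
This is finite because $P_\tau(\{\xi\})\le\min(1,\tau)$, and
$$
\nu\{\xi:\xi\cdot v=1\}=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(1-e^{-\tau|v|})\frac{d\tau}{\tau^{1+\theta}}=|v|^{\theta}.
$$
The sets $X(\xi)=\{j:\xi\cdot v_j=1\}$ therefore have the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
The two lemmas give
$$
\E\sum_{I\in\Pi}\|g_I\|_1^{\theta}\ge c_p(\theta)\int|X(\xi)|^{\theta}\,d\nu(\xi).
$$
Now $|X(\xi)|$ is the sum over $j$ of the indicator functions of the sets $\{\xi:j\in X(\xi)\}$, which have measure $\|g_j\|_1^{\theta}$. For non-negative functions and $0<\theta<1$, Minkowski's inequality holds in the reverse direction. Hence
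$$
\Big(\int|X(\xi)|^{\theta}\,d\nu\Big)^{1/\theta}\ge\sum_{j}\nu\{\xi:j\in X(\xi)\}^{1/\theta}=\sum_j\|g_j\|_1,
$$
and the proposition follows.
\end{proof}

\section{Sharp lower bounds for norms: Proof of Theorem \ref{thm3}}

\subsection{The general inequality}
The alternating sum $h_p(m)=m+2\sum_{j=1}^{m-1}(m-j)(-1/p)^j$ is at least $m-2(m-1)/p$. For $p\ge 2/(1-\theta)$, the inequality between arithmetic and geometric means then gives $h_p(m)\ge\theta m+1-\theta\ge m^{\theta}$. So $m_p=1$ and $c_p(\theta)=1$ for these primes. For every prime, $c_p(\theta)\le h_p(1)=1$.

Identify a list $\fa$ with the function $g:\N\to\Z$ for which $g(a)$ is the multiplicity of $a$ minus the multiplicity of $-a$. Then $\ell(\fa)=\|g\|_1$ and $12N(\fa)=\langle g,g\rangle$, where
$$
\langle g,g'\rangle=\sum_{a,b\in\N}g(a)g'(b)\frac{(a,b)^2}{ab}.
$$
We show by induction on the finite set of primes $\mathcal P$ that
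\begin{equation}\label{ind}
\langle g,g\rangle\ge\|g\|_1^{\theta}\prod_{q\in\mathcal P}c_q(\theta)
\end{equation}
whenever $g$ is supported on integers whose prime factors all lie in $\mathcal P$. If $\mathcal P$ is empty this reads $g(1)^2\ge|g(1)|^{\theta}$, which holds because $g(1)$ is an integer.

Otherwise pick $p\in\mathcal P$. Put $g_j(a)=g(p^ja)$ if $p\nmid a$, and $g_j(a)=0$ if $p\mid a$. Take $r$ so large that $g_j=0$ for $j>r$. Since $(a,b)^2/(ab)$ factors over the primes,
\begin{equation}\label{blocks}
\langle g,g\rangle=\sum_{i,j=0}^rp^{-|i-j|}\langle g_i,g_j\rangle=\E\sum_{I\in\Pi}\langle g_I,g_I\rangle.
\end{equation}
Apply the induction hypothesis for $\mathcal P\setminus\{p\}$ to each $g_I$, and then apply Proposition \ref{prop1}. As $\sum_j\|g_j\|_1=\|g\|_1$, we obtain \eqref{ind}, and with it the inequality of the theorem.

If $M=\prod p^{m_p-1}$, then $\fL(M)$ has length $\prod m_p$, and multiplicativity gives $12N(\fL(M))=\prod h_p(m_p)$. So equality holds for this list. \qed

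\subsection{Two numerical cases}
We shall use the exponents $5/6$ and $13/16$.

\begin{corollary}\label{cor1}
A list $\fa$ of length $n$ satisfies
$$
12N(\fa)\ge\frac{1664}{105}\Big(\frac n{96}\Big)^{5/6}
\qquad\text{and}\qquad
12N(\fa)\ge\Phi(n):=\frac{32}{5}\Big(\frac n{32}\Big)^{13/16},
$$
with equality for $\fL(30240)$ and $\fL(840)$ respectively.
\end{corollary}

\begin{proof}
Let $\theta\le 5/6$. Put $u=8$ if $p=2$, $u=4$ if $p=3$, and $u=2$ if $p\ge 5$. Then $h_p(u)$ equals $199/64$, $64/27$ and $2-2/p$ respectively, and in each case $\theta h_p(u)/u\le(p-1)/(p+1)$. Since $u$ is even, \eqref{hp} shows that for $m\ge u$
$$
h_p(m)\ge h_p(u)+\frac{p-1}{p+1}(m-u)\ge h_p(u)\Big(1+\theta\,\frac{m-u}{u}\Big)\ge h_p(u)\Big(\frac mu\Big)^{\theta}.
$$
Thus $m_p\le u$. Both of our exponents satisfy $12/7<2^{\theta}<20/11$, so $m_5=m_7=2$, and $m_p=1$ for $p\ge 11$. For $p=2$ and $p=3$, the table gives $h_p(m)$, followed by $h_p(m)/m^{\theta}$ rounded to three places.
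\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|c||c|c|c|}
\hline
&\multicolumn{7}{c||}{$p=2$}&\multicolumn{3}{c|}{$p=3$}\\ \hline
$m$&2&3&4&5&6&7&8&2&3&4\\ \hline
$h_p(m)$&$1$&$\frac32$&$\frac74$&$\frac{17}8$&$\frac{39}{16}$&$\frac{89}{32}$&$\frac{199}{64}$&$\frac43$&$\frac{17}9$&$\frac{64}{27}$\\ \hline
$\theta=\frac56$&.561&.600&.551&.556&.548&.550&.550&.748&.756&.747\\ \hline
$\theta=\frac{13}{16}$&.569&.614&.567&.575&.568&.572&.574&.759&.774&.768\\ \hline
\end{tabular}
\end{center}
So $(m_2,m_3)=(6,4)$ for $\theta=5/6$, and $(m_2,m_3)=(4,2)$ for $\theta=13/16$. The products $\prod h_p(m_p)$ are $1664/105$ and $32/5$, and the result follows from Theorem \ref{thm3}.
\end{proof}

The function $\Phi$ is increasing and concave, and
\begin{equation}\label{values}
\begin{gathered}
\Phi(8)>2.07,\qquad\Phi(14)>3.26,\qquad\Phi(17)>3.82,\\
\Phi(35)>6.88,\qquad\Phi(36)>7.04.
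\end{gathered}
\end{equation}
These values yield two linear bounds:
\begin{align}
12G(n)&\ge(15n+52)/84&&\text{for }1\le n\le 35,\label{lin1}\\
12G(n)&\ge 0.19\,n+0.55&&\text{for }8\le n\le 17.\label{lin2}
\end{align}
For $n\ge 8$, both follow by concavity on checking the endpoints. For $n=1,\ldots,7$, Corollary 3.5 of \cite{S1} (with $G(1)=1/12$) shows that $12G(n)$ is at least $1$, $1$, $\frac32$, $\frac43$, $2$, $\frac{17}9$, $\frac{20}9$ respectively, and this gives the rest of \eqref{lin1}.

\section{Proof of Theorem \ref{thm2}}

\noindent Let $\fa$ be the list of an integral factorial ratio of height $D$ and length $n$, so that $12N(\fa)\le 3D^2$. The first bound of Corollary \ref{cor1} gives $n\le 96(315D^2/1664)^{6/5}$. For $D=2$ the right side is $68.7\ldots$, which proves part 2 of Theorem \ref{thm1}.

For the asymptotic bound we may assume that $n\ge D^2$. Put $Y=\log n\log_2n$ and $\theta=1-2/Y$, so that $c_p(\theta)=1$ for $p\ge Y$. By \eqref{hp}, uniformly in $p$ and $m$,
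$$
\log\Big(\frac{p+1}{p-1}\,\frac{h_p(m)}{m^{\theta}}\Big)=\frac{2}{pm}\Big(1+O\Big(\frac1p\Big)\Big)+\frac2Y\log m,
$$
and the left side is non-negative. Therefore
$$
\log\Big(\frac{p+1}{p-1}c_p(\theta)\Big)\ge\frac2Y\,w\Big(\frac pY\Big)\Big(1-O\Big(\frac1p\Big)\Big),
\qquad w(u)=\min_{m\in\N}\Big(\frac1{um}+\log m\Big).
$$
For $p<Y$ we have $w(p/Y)\ll\log Y$, so the error terms add up to $O((\log Y)^2/Y)$. Because $m(m+1)\log(1+1/m)$ exceeds $1$ and increases with $m$, we have
$$
w(u)=\sum_{m\ge 1}\min\Big(\frac1{um(m+1)},\ \log\Big(1+\frac1m\Big)\Big),
\qquad\int_0^1w(u)\,du=1+\kappa.
$$
The prime number theorem now gives $\sum_{p<Y}w(p/Y)\ge(1+\kappa+o(1))Y/\log Y$. It also gives Mertens' formula in the form
$$
\prod_{p<Y}\frac{p-1}{p+1}=\frac{\pi^2}{6e^{2\gamma}(\log Y)^2}\Big(1+o\Big(\frac1{\log Y}\Big)\Big).
$$
Finally $n^{\theta}=n\exp(-(2+o(1))/\log Y)$. Inserting these estimates into Theorem \ref{thm3}, we find
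$$
3D^2\ge\frac{\pi^2n}{6e^{2\gamma}(\log Y)^2}\exp\Big(\frac{2\kappa+o(1)}{\log Y}\Big)
=\frac{\pi^2n}{6e^{2\gamma}(\log Y-\kappa+o(1))^2}.
$$
In particular $\log n\sim 2\log D$, so $\log Y=\log_2D+\log_3D+\log 2+o(1)$, and the theorem follows. \qed

\section{Infinite families of height two: passing to a torus}

\noindent In this section and the next, we suppose that there are infinitely many primitive integral factorial ratios of height $2$ with a given length $n$. Write $\T=\R/\Z$, and give each torus its Haar probability measure. That the solutions fill out linear subspaces was shown by Bober \cite{Bo2}. We include a proof of the version we need.

\begin{lemma}\label{lem3}
There are integers $d,k\ge 2$, pairwise linearly independent vectors $v_1,\ldots,v_k\in\Z^d$, and non-empty lists $\fb_1,\ldots,\fb_k$ such that
$$
\sum_{i=1}^k\ell(\fb_i)=n,\qquad\sum_{i=1}^ks(\fb_i)v_i=0,
$$
and such that $F(z)=\sum_{i=1}^k\fb_i(v_i\cdot z)$ lies in $\{-1,0,1\}$ for almost all $z\in\T^d$.
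\end{lemma}

\begin{proof}
Regard the lists of our ratios as vectors in $\Z^n$, and let $V$ be a rational subspace of least dimension $d$ containing infinitely many of them. A line contains only two primitive vectors, so $d\ge 2$. Identify $V\cap\Z^n$ with $\Z^d$. The coordinates on $V$ become linear forms $z\mapsto A_j\cdot z$ with $A_1,\ldots,A_n\in\Z^d$ spanning $\R^d$. By the minimality of $V$ we have $\sum A_j=0$. Since $V$ contains a list, no $A_j$ is zero and no two are opposite. Put $F(z)=\sum_j\psi(A_j\cdot z)$. As $n$ is even, $F$ is integer valued.

Let $w_1,w_2,\ldots\in\Z^d$ correspond to the distinct lists in $V$. Again by minimality, a non-zero $\xi\in\Z^d$ is orthogonal to only finitely many of them. By Weyl's criterion, the uniform measures on the circles $\{xw_m:x\in\T\}$ converge weakly to Haar measure on $\T^d$. Consider the set of $z$ for which no $A_j\cdot z$ is an integer and $|F(z)|>1$. This set is open, and by \eqref{landau} it has measure zero on each circle. So it has Haar measure zero.

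It remains to group the $A_j$ according to the lines they span. On each such line choose a primitive vector $v_i$, and let $\fb_i$ consist of the integers $c$ with $A_j=cv_i$, counted with multiplicity. There are at least two lines because the $A_j$ span $\R^d$.
\end{proof}

Write $\ell_i=\ell(\fb_i)$, $s_i=s(\fb_i)$ and $N_i=N(\fb_i)$. The variables $v_i\cdot z$ are uniform on $\T$ and pairwise independent, and each $\fb_i(t)$ has mean zero. Hence
\begin{equation}\label{total}
\mathcal N:=\sum_{i=1}^kN_i=\int_{\T^d}F(z)^2\,dz=1-\operatorname{meas}\{z:F(z)=0\}.
\end{equation}
For the same reason $\fb_i(v_i\cdot z)$ is the conditional expectation of $F$ given $v_i\cdot z$, and so
\begin{equation}\label{sup}
|\fb_i(t)|\le 1.
\end{equation}
We shall also use the integer valued functions
\begin{equation}\label{fi}
f_i(t)=\sum_{c\in\fb_i}\lfloor ct\rfloor=\fb_i(t)+s_it-\ell_i/2 .
\end{equation}

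\begin{lemma}\label{lem4}
If $s_i=0$, then $\ell_i$ is odd and at most $13$. In every case $\ell_i\le 35$.
\end{lemma}

\begin{proof}
Suppose that $s_i=0$ and $\ell_i$ is even. Then $\fb_i(t)$ is an odd, integer valued step function with positive norm, so by \eqref{sup} it equals $1$ on some open interval $J$. Since $F\le 1$, it follows that $F=1$ almost everywhere on $U=\{z\in\R^d:v_i\cdot z\in J\}$. Take $j\ne i$, and let $c$ be the largest absolute value of an entry of $\fb_j$. The function $\fb_j(t)$ jumps at $t=1/c$, because only the entries of absolute value $c$ contribute there, and they all have the same sign. The hyperplane $v_j\cdot z=1/c$ meets $U$, and at a generic point of the intersection all the other summands of $F$ are continuous. So $F$ has a jump inside $U$, which is a contradiction.

If $s_i=0$ and $\ell_i$ is odd, then \eqref{sup} and \eqref{fi} force $\fb_i(t)=\pm1/2$. Thus $12N_i=3<\Phi(14)$, and $\ell_i\le 13$.

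If $s_i\ne 0$, then by \eqref{fi} the fractional part $u$ of $\fb_i(t)$ is uniformly distributed, while \eqref{sup} gives $|\fb_i(t)|\le\max(u,1-u)$. Hence
$$
12N_i\le 12\int_0^1\max(u,1-u)^2\,du=7<\Phi(36),
$$
and $\ell_i\le 35$.
\end{proof}

\section{A parity argument: Proof of part 3 of Theorem \ref{thm1}}

\noindent Lengths at height $2$ are even and bounded, so it is enough to reach a contradiction from the assumption of Section 5 when $n\ge 42$. If $k=2$, then $s_1=s_2=0$ and Lemma \ref{lem4} gives $n\le 26$. So $k\ge 3$. By Lemma \ref{lem4} and \eqref{lin1},
\begin{equation}\label{lower}
12\mathcal N\ge\frac{15n+52k}{84}\ge\frac{15}2+\frac{13k}{21}.
\end{equation}
We shall contradict this by showing that $F$ vanishes often. The starting point is that when two values of $F$ differ by an odd number, one of them is $0$.

\subsection{The parity of a single $f_i$}
The parity of $f_i(t)$ has period $2$. Let $q_i$ be the proportion of $[0,2]$ on which $f_i$ is odd, and put $\beta_i=2q_i(1-q_i)$.

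\begin{lemma}\label{lem5}
We have $\beta_i\ge 5/18$ for every $i$. If $\ell_i\ge 18$ then $\beta_i\ge 7/18$.
\end{lemma}

\begin{proof}
Since $f_i(t+1)=f_i(t)+s_i$ and $f_i(-t)=-\ell_i-f_i(t)$, we have $q_i=\beta_i=1/2$ if either $s_i$ or $\ell_i$ is odd. So suppose that both are even. By Lemma \ref{lem4}, $s_i=2\sigma$ with $\sigma\ne 0$. Consider the lists
$$
\fe=[\sigma,\sigma],\qquad\fe'=[2\sigma,2\sigma,-\sigma,-\sigma].
$$
Both have sum $s_i$, and their functions are $2\psi(\sigma t)$ and $2\psi(\sigma t+1/2)$, so both have norm $1/3$. We have
$$
\fb_i(t)-\fe(t)=f_i(t)-2\lfloor\sigma t\rfloor+\ell_i/2-1,\qquad\fe(t)-\fe'(t)=\pm1.
$$
Thus $\fb_i(t)-\fe(t)$ and $\fb_i(t)-\fe'(t)$ are integers of opposite parity, and by \eqref{sup} they are less than $2$ in absolute value. Their squares are therefore the indicator functions of $\{f_i\text{ odd}\}$ and $\{f_i\text{ even}\}$, in some order. It follows that $q_i$ and $1-q_i$ are, in some order, the norms of the lists $\fb_i-\fe$ and $\fb_i-\fe'$. These lists have sum $0$ and length at least $\ell_i-4$.

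Neither list is empty. Otherwise $12N_i=4$ and $\ell_i\le 4$, and applying \eqref{lin1} to the other $k-1\ge 2$ lists $\fb_j$ would give
$$
12\mathcal N\ge 4+\frac{15\cdot 38+2\cdot 52}{84}>12,
$$
contrary to \eqref{total}. By Lemma 2.2 of \cite{S2}, a non-empty list with sum $0$ has norm at least $1/6$. So $1/6\le q_i\le 5/6$, which gives $\beta_i\ge 5/18$. If $\ell_i\ge 18$, then both norms are at least $\Phi(14)/12>0.27$, and $\beta_i>0.39>7/18$.
\end{proof}

\subsection{An upper bound for the norm}
We next translate $z$ by an amount chosen so that, with good probability, just one of the $f_i$ changes parity.

\begin{proposition}\label{prop2}
For every $y$ with $0\le y\le\beta_1+\cdots+\beta_{k-1}$,
$$
12\mathcal N\le 12-6y+6\,\frac{k-2}{k-1}\,y^2 .
$$
\end{proposition}

\begin{proof}
Choose $h\in\Z^d$ with $v_k\cdot h=0$ and $v_i\cdot h\ne 0$ for all $i<k$. For real $u$ and $i<k$, let $E_i(u)$ be the set of $z\in\T^d$ for which
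$$
\Delta_i=f_i(v_i\cdot z+u\,v_i\cdot h)-f_i(v_i\cdot z)
$$
is odd, and let $y_i(u)$ be its measure. The integer $\Delta_i$ depends on $z$ only through $v_i\cdot z$ modulo $1$. So for fixed $u$ the events $E_i(u)$ are pairwise independent.

Each $y_i$ is continuous, and $y_i(0)=0$. Its mean over $0\le u\le 2$ is the probability that $f_i$ has different parities at two independent random points of $[0,2]$, which is $\beta_i$. By the intermediate value theorem we may fix $u$ with $\sum_{i<k}y_i(u)=y$.

Let $Z$ count the events $E_i(u)$ that occur. Since $\mathbf 1_{Z=1}\ge Z-Z(Z-1)$, pairwise independence and the Cauchy--Schwarz inequality give
$$
\operatorname{meas}\{Z=1\}\ge y-\sum_{i\ne j}y_i(u)y_j(u)\ge y-\frac{k-2}{k-1}\,y^2.
$$
By \eqref{fi} and the relation $\sum s_iv_i=0$, we have $F(z+uh)-F(z)=\sum_{i<k}\Delta_i$. This is odd when $Z=1$, and then either $F(z)$ or $F(z+uh)$ vanishes. Hence $\operatorname{meas}\{Z=1\}\le 2(1-\mathcal N)$ by \eqref{total}, and the proposition follows.
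\end{proof}

\subsection{Completing the proof}
Number the lists so that $\fb_1$ is the longest. In each case below, Lemma \ref{lem5} shows that the stated $y$ is admissible in Proposition \ref{prop2}.

If $k\ge 5$, take $y=1/2$. Then $12\mathcal N\le 10.5$, whereas \eqref{lower} gives $12\mathcal N>10.59$.

If $k=4$, take $y=3/4$. Then $12\mathcal N\le 9.75$, whereas \eqref{lower} gives $12\mathcal N>9.97$.

If $k=3$ and $\ell_1\ge 18$, take $y=2/3$. Then $12\mathcal N\le 28/3$, whereas \eqref{lower} gives $12\mathcal N\ge 131/14>28/3$.

If $k=3$ and $\ell_1\le 17$, take $y=5/9$. Then $12\mathcal N\le 259/27<9.6$. Here every $\ell_i$ lies between $8$ and $17$, so \eqref{lin2} gives $12\mathcal N\ge 0.19\cdot 42+3\cdot 0.55=9.63$.

Each case is contradictory, and part 3 of Theorem \ref{thm1} is proved. \qed

\section{An integral factorial ratio of length $22$}

\noindent The parameters in part 1 of Theorem \ref{thm1} have $K=10$, $L=12$ and $\sum a_i=\sum b_j=424$, and no $a_i$ equals a $b_j$. For $x\ge 0$, let
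$$
\phi_m(x)=\sum_{d\mid m}\mu(m/d)\lfloor dx\rfloor,
$$
which counts the reduced fractions with denominator $m$ in $(0,x]$. Expanding, one sees that the Landau function of our ratio is
$$
f(x)=\phi_{210}(x)-\phi_{120}(x)-\lfloor 15x\rfloor-\lfloor x\rfloor .
$$
On $(0,1/2)$ this function starts at $0$. It rises by $1$ at the $24$ reduced fractions with denominator $210$. It falls by $1$ at the $16$ reduced fractions with denominator $120$, and at the $7$ multiples of $1/15$. Write the rises as $u_j/840$ and the falls as $v_j/840$, each in increasing order.
\begin{center}
\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$j$&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$u_j$&4&44&52&68&76&92&116&124&148&164&172&188\\
$v_j$&7&49&56&77&91&112&119&133&161&168&203&217\\ \hline\hline
$j$&13&14&15&16&17&18&19&20&21&22&23&24\\ \hline
$u_j$&212&236&244&268&284&292&316&332&356&388&404&412\\
$v_j$&224&259&280&287&301&329&336&343&371&392&413&\\ \hline
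\end{tabular}
\end{center}
The table shows that $u_j<v_j$ for $j\le 23$, so $f\ge 0$ on $(0,1/2)$. It also shows that $v_j<u_{j+2}$ for $j\le 22$, so $f\le 2$ there. By Landau's criterion the ratio is integral. This completes the proof of Theorem \ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{BB} J. P. Bell and J. W. Bober, {\sl Bounded step functions and factorial ratio sequences}, Int. J. Number Theory {\bf 5} (2009), 1419--1431; arXiv:0710.3459.

\bibitem{Bo} J. W. Bober, {\sl Factorial ratios, hypergeometric series, and a family of step functions}, J. Lond. Math. Soc. (2) {\bf 79} (2009), 422--444.

\bibitem{Bo2} J. W. Bober, {\sl Integer ratios of factorials, hypergeometric functions, and related step functions}, Ph.D. thesis, University of Michigan, 2009.

\bibitem{DL} M. Deza and M. Laurent, {\sl Geometry of cuts and metrics}, Springer, 1997.

\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, {\sl On the random-cluster model. I}, Physica {\bf 57} (1972), 536--564.

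\bibitem{Ga} I. S. G\'al, {\sl A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde {\bf 23} (1949), 13--38.

\bibitem{La} E. Landau, {\sl Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) {\bf 19} (1900), 344--362.

\bibitem{LR} M. Lewko and M. Radziwi{\l}{\l}, {\sl Refinements of G\'al's theorem and applications}, Adv. Math. {\bf 305} (2017), 280--297.

\bibitem{S1} K. Soundararajan, {\sl Integral factorial ratios}, Duke Math. J. {\bf 171} (2022), 633--672. Numbering follows arXiv:1901.05133.

\bibitem{S2} K. Soundararajan, {\sl Integral factorial ratios: irreducible examples with height larger than $1$}, Philos. Trans. Roy. Soc. A {\bf 378} (2020). Numbering follows arXiv:1906.06413.

\end{thebibliography}

\end{document}
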